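\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\g{\mathfrak{g}}
\def\a{\alpha}
\def\G{\Gamma}
\def\l{\lambda}
\def\eps{\varepsilon}
\def\Oc{{\mathcal O}}
\def\Bc{{\mathcal B}}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\es}{es}
\newcommand{\pr}[2]{\langle #1,#2^\vee\rangle}

\title{Admissible faces and the Chevalley formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small
Abstract: Kiritchenko read the Chevalley formula off a single face of the Gelfand-Zetlin polytope, provided that the face is admissible. We obtain the same formula for every Schubert cycle in the complete flag variety of every semisimple group. For a simply laced group, all Schubert cycles are represented by admissible faces at one vertex of one polytope. For $SL_n(\C)$ this is the Feigin--Fourier--Littelmann--Vinberg polytope. For the other groups no such vertex can exist, and we use string polytopes. We also determine all admissible faces of the Gelfand-Zetlin polytope. They represent exactly the locally factorial Schubert varieties whose permutations avoid $2413$. This disproves the conjecture that they represent all smooth ones.}

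\section{Introduction}

Let $G$ be a simply connected semisimple complex group, $T\subset B^+$ a maximal torus and a Borel subgroup, and $X=G/B^+$ the flag variety. A strictly dominant weight $\l$ defines an irreducible representation $V_\l$ and a very ample divisor $H_\l$ on $X$. On a projective toric variety, the product of the hyperplane class with an orbit closure is determined by one face of a polytope: the coefficients are the integral distances from a vertex of the face to its facets. Our goal is to describe in this way the product of $H_\l$ with an arbitrary Schubert cycle.

For $G=SL_n(\C)$, Kiritchenko \cite{K} did this for some of the Schubert cycles. She takes a vertex $v$ of the Gelfand-Zetlin polytope lying over an extremal weight, and any Borel subgroup $B\supset T$. The edges at $v$ that project to roots of $B$ span a face $\G=\G(v,B)$. This face {\em represents} a $B$-orbit in $X$, and hence a Schubert cycle $Z_\G$. It is called {\em admissible} if every orbit of codimension one in the closure of that orbit is represented by a facet $\Delta$ of $\G$. The main theorem of \cite{K} says that in this case
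\begin{equation}\label{e.main}
H_\l Z_\G=\sum_{\Delta}d(v,\Delta)Z_\Delta,
\end{equation}
where the sum runs over these facets and $d(v,\Delta)$ is the integral distance. Three questions are left open in \cite{K}. The first is to describe the admissible faces and their cycles. The second is the conjecture that every smooth Schubert variety has an admissible face. The third is whether the construction extends to other groups by means of string polytopes.

We answer these questions, and we prove (\ref{e.main}) with no restriction on the Schubert cycle or on the group. The notions of representing face and admissible face stay as in \cite{K} (see Section \ref{s.prelim}), but the polytope has to change.

Our first replacement comes from Vinberg's monomial bases. Let $Q_\l^{(k)}$ be the convex hull of the exponents of the {\em essential monomials} of $V_{k\l}$, scaled by $1/k$. The {\em Vinberg body} $Q_\l$ is the closed convex hull of all these polytopes (see Subsection \ref{ss.Vinberg}). For $SL_n(\C)$, all of them coincide with the Feigin--Fourier--Littelmann--Vinberg (FFLV) polytope.

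\begin{thm}\label{t.ADE}
Let $G$ be simply laced. Let $Q$ be the body $Q_\l$ or any of the polytopes $Q_\l^{(k)}$ with $k\ge6$, and let $v\in Q$ be the origin. As $B$ runs through the Borel subgroups containing $T$, the faces $\G(v,B)$ of $Q$ represent every Schubert cycle exactly once. All these faces are admissible, and formula (\ref{e.main}) holds for each of them.
\end{thm}

The hypothesis on $G$ is necessary. If $G$ is not simply laced, no convex body has a vertex with this property (Proposition \ref{p.sharp}). If the polytope is allowed to depend on the cycle, then the hypothesis can be dropped.

\begin{thm}\label{t.string}
Let $G$ be arbitrary, and let $S_\l$ be the string polytope of a reduced word for the longest element of the Weyl group. Every Schubert cell $B^+wB^+/B^+$ is represented by an explicit face $\Sigma_w$ of $S_\l$. If the word begins with a reduced word for $w$, then $\Sigma_w$ is admissible and formula (\ref{e.main}) holds for it, with facets of the form $\Sigma_u$.
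\end{thm}

A reduced word for $w$ can always be extended to one for the longest element, so this covers every Schubert cycle of every group. Our last result gives the exact range of the original theorem.

\begin{thm}\label{t.GZ}
Let $w\in S_n$, and let $X_w$ be the closure of $B^+wB^+/B^+$. The cycle $[X_w]$ is represented by an admissible face of the Gelfand-Zetlin polytope if and only if $X_w$ is locally factorial and $w$ avoids the pattern $2413$.
\end{thm}

The admissible faces themselves are listed in Proposition \ref{p.criterion}. The variety $X_{2413}$ is smooth, so \cite[Conjecture 3.2]{K} is false. In particular, $SL_4(\C)$ has three cycles without an admissible face, rather than the two reported in \cite{K}. For large $n$ the conjecture fails for almost all smooth Schubert varieties (Remark \ref{r.almost}). Assigning faces of the Gelfand-Zetlin polytope to cycles in some other way would not help (Theorem \ref{t.GZfull}).

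Much of the other work on this subject represents a Schubert cycle by a sum or a union of several faces. See \cite{Ko,KM,KST,HLLL,MS} for the Gelfand-Zetlin polytope and \cite{MG,Fu} for string polytopes. The formula of \cite[Theorem 5.5]{K} applies to non-admissible faces, but its coefficients are sums of distances to several facets of the whole polytope.

In type $A$, the faces in Theorem \ref{t.ADE} were studied by Fourier \cite{Fo}, who showed that their integral points index bases of Demazure modules for the so-called triangular permutations. The simple vertices of the FFLV polytope were found by Feigin and Makhlin \cite{FM}. The main step in our proof is an inequality for essential monomials in all simply laced types. It extends one family of the Dyck path inequalities of \cite{FFL}, and we use the method of that paper, namely applying raising operators to the relations of $V_\l$. Theorem \ref{t.string} is closer to known results. For a word beginning with a word for $w$, the face $\Sigma_w$ is Littelmann's polytope of the Demazure module \cite{Li}. The distances in it are the coefficients in Demazure's formula for a line bundle on a Bott--Samelson variety \cite{De}.

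We do not claim that $Q_\l$ is a polytope in types $D$ and $E$, which is why Theorem \ref{t.ADE} is also stated for $Q_\l^{(k)}$. For groups that are not simply laced, we leave open whether one polytope can serve all Schubert cycles if several of its vertices are used.

The paper is arranged as follows. Section \ref{s.prelim} contains the definitions. In Section \ref{s.faces}, we construct the faces and deduce Theorems \ref{t.ADE} and \ref{t.string} from two propositions on simple vertices. Section \ref{s.example} treats $SL_4(\C)$. The two propositions are proved in Section \ref{s.proof}, and Theorem \ref{t.GZ} in Section \ref{s.GZ}.

\section{Chevalley formula and admissible faces}\label{s.prelim}

In this section, we fix notation and state the definitions of \cite{K} for an arbitrary convex body.

\subsection{Bruhat order and Chevalley formula}
Let $W$ be the Weyl group, $\Phi^+$ the set of roots of $B^+$, and $\Phi^-=-\Phi^+$. Denote the simple roots by $\a_i$, and put $d=|\Phi^+|=\dim X$. For $w\in W$, let $Z_w$ be the class of the closure of $B^+wB^+/B^+$. Its dimension is the length $l(w)$. Put
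$$\Inv(w)=\{\beta\in\Phi^+: w\beta\in\Phi^-\},\qquad C(w)=\{\beta\in\Phi^+: l(ws_\beta)=l(w)-1\}.$$
Then $C(w)\subset\Inv(w)$, and the Chevalley formula \cite{BGG,De} reads
\begin{equation}\label{e.Chevalley}
H_\l Z_w=\sum_{\beta\in C(w)}\pr{\l}{\beta}Z_{ws_\beta}.
\end{equation}

Let $B=\pi B^+\pi^{-1}$ with $\pi\in W$, and let $\Phi_B=\pi\Phi^+$ be its set of roots. For $\tau\in W$ consider the {\em Schubert cell} $\Oc(\tau,B)=B\tau B^+/B^+$. The class of its closure is $Z_w$, where $w=\pi^{-1}\tau$. The weights of its tangent space at the point $\tau$ form the set
$$R(\tau,B)=\Phi_B\cap\tau\Phi^-,$$
which has $l(w)$ elements. The cells of codimension one in the closure of $\Oc(\tau,B)$ are the cells $\Oc(\tau s_\beta,B)$ with $\beta\in C(w)$. We say that they {\em precede} $\Oc(\tau,B)$.

\subsection{Simple vertices and integral distance}
Let $\G\subset\R^d$ be a compact convex set. A point $v\in\G$ is a {\em simple vertex} if near $v$ the set $\G$ coincides with a cone $v+\sum\R_{\ge0}\eps_i$, where the $\eps_i$ form a part of a basis of $\Z^d$. We call the $\eps_i$ the {\em edge vectors} at $v$. By convexity $\G$ lies in this cone, so every set of edge vectors spans a face of $\G$.

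Let $\Delta$ be a facet of $\G$ parallel to a rational subspace. Let $\xi$ be the affine function on $\G$ that is nonnegative, vanishes on $\Delta$, and whose linear part maps the integral vectors parallel to $\G$ onto $\Z$. The {\em integral distance} from $v$ to $\Delta$ is $d(v,\Delta)=\xi(v)$. This agrees with \cite[Section 2.2]{K} in the cases considered there.

\subsection{Admissible faces}
Let $Q\subset\R^d$ be a convex body with an affine map $p$ to the real span of the weights. We say that a face $\G$ of $Q$ {\em represents} the cell $\Oc(\tau,B)$ if it has a simple vertex $v$ such that $p(v)=\tau\l$ and the linear part of $p$ maps the edge vectors of $\G$ at $v$ bijectively onto $R(\tau,B)$. We then write $Z_\G$ for the class of the closure of this cell, and $v$ is the vertex used in (\ref{e.main}). The face $\G$ is {\em admissible} if every cell preceding $\Oc(\tau,B)$ is represented by a facet of $\G$.

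Suppose that $v$ is a simple vertex of $Q$ itself, that $p(v)=\tau\l$, and that the edge vectors at $v$ are mapped bijectively onto $\tau\Phi^-$. We call such a vertex {\em regular}. Then for every $B$ the edge vectors that go to $\Phi_B$ span a face $\G(v,B)$, and this face represents $\Oc(\tau,B)$. The Gelfand-Zetlin polytope has exactly one point over each weight $\tau\l$, and this point is a regular vertex. So for this polytope we recover the definitions of \cite{K}.

\section{Correspondence between the Schubert cells and faces}\label{s.faces}

In this section, we prove Theorems \ref{t.ADE} and \ref{t.string} assuming Propositions \ref{p.vertices} and \ref{p.string}.

\subsection{Faces of the Vinberg body}\label{ss.Vinberg}
Let $G$ be simply laced. Number the positive roots $\beta_1,\ldots,\beta_d$ so that their heights weakly decrease. We index the coordinates $x_\gamma$ and the basis vectors $e_\gamma$ of $\R^d$ by the positive roots. Write $t>s$ if the first nonzero coordinate of $t-s$ is positive. Put
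$$\wt(x)=\sum_\gamma x_\gamma\gamma,\qquad p(x)=\l-\wt(x).$$

Choose root vectors $E_\gamma\in\g_\gamma$ and $F_\gamma\in\g_{-\gamma}$, and a highest weight vector $v_\l\in V_\l$. For $s\in\Z^d_{\ge0}$ put $F^s=F_{\beta_1}^{s_{\beta_1}}\cdots F_{\beta_d}^{s_{\beta_d}}$. Following Vinberg, call $s$ {\em essential} if $F^sv_\l$ is not a linear combination of the vectors $F^tv_\l$ with $t>s$. Let $\es(\l)$ be the set of essential $s$. The vectors $F^sv_\l$ with $s\in\es(\l)$ form a basis of $V_\l$, and $F^sv_\l$ has weight $p(s)$. Define
$$Q_\l^{(k)}=\tfrac1k\,{\rm conv}\,\es(k\l),\qquad Q_\l=\overline{{\rm conv}}\,\bigcup_{k\ge1}Q^{(k)}_\l.$$
Bodies of this kind are Newton--Okounkov bodies of $X$ (see \cite{FaFL}), but we will not use this.

For $\beta\in\Phi^+$ put
$$H(\beta)=\{\gamma\in\Phi^+:\beta-\gamma\in\Phi^+\},\qquad h_\beta(x)=x_\beta+\sum_{\gamma\in H(\beta)}x_\gamma.$$

\begin{prop}\label{p.vertices}
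Let $Q$ be as in Theorem \ref{t.ADE}. The origin $v$ is a regular vertex of $Q$ with edge vectors $e_\gamma$. For every $\beta\in\Phi^+$ we have $h_\beta\le\pr{\l}{\beta}$ on $Q$. The point $u_\beta=\pr{\l}{\beta}e_\beta$ is the only point of $Q$ over $s_\beta\l$, and it is a regular vertex with edge vectors
\begin{equation}\label{e.edges}
\eps_\gamma=\begin{cases}-e_\beta&\text{if }\gamma=\beta,\\
e_\gamma-e_\beta&\text{if }\gamma\in H(\beta),\\
e_\gamma&\text{for the other }\gamma\in\Phi^+.\end{cases}
\end{equation}
\end{prop}

The proof is given in Section \ref{s.proof}.

\begin{proof}[Proof of Theorem \ref{t.ADE}]
The Borel subgroups containing $T$ are the groups $B_w=w^{-1}B^+w$, $w\in W$. The cell $\Oc(1,B_w)$ has class $Z_w$, and $R(1,B_w)=-\Inv(w)$. Hence $Z_w$ is represented by
$$\G_w:=\G(v,B_w)=Q\cap\{x_\gamma=0\text{ for all }\gamma\notin\Inv(w)\}.$$

Let $\beta\in C(w)$. Since $\beta\in\Inv(w)$, the point $u_\beta$ lies in $\G_w$. It is a simple vertex of $\G_w$, with edge vectors $\eps_\gamma$ for $\gamma\in\Inv(w)$. Therefore
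$$\Delta_\beta=\G_w\cap\{h_\beta=\pr{\l}{\beta}\}$$
is a facet of $\G_w$, spanned at $u_\beta$ by the $\eps_\gamma$ with $\gamma\in\Inv(w)\setminus\{\beta\}$.

We compare $\Delta_\beta$ with the face $\G(u_\beta,B_w)$, which represents $\Oc(s_\beta,B_w)$. The latter is spanned by those $\eps_\gamma$ for which the root $w(\wt\eps_\gamma)$ is negative. We claim that any such $\gamma$ lies in $\Inv(w)\setminus\{\beta\}$. We have $\gamma\ne\beta$ because $w(-\beta)$ is positive. If $\gamma\notin H(\beta)$, then $\wt\eps_\gamma=\gamma$ and the claim is clear. If $\gamma\in H(\beta)$, then $w\gamma=w(\gamma-\beta)+w\beta$ is a sum of two negative roots.

Thus $\G(u_\beta,B_w)\subset\Delta_\beta$. Both faces have dimension $l(w)-1$, so they are equal, and $\G_w$ is admissible. The function $h_\beta$ has integer coefficients, and its coefficient at $x_\beta$ is $1$. Hence $d(v,\Delta_\beta)=\pr{\l}{\beta}$, and (\ref{e.Chevalley}) turns into (\ref{e.main}).
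\end{proof}

\subsection{Groups that are not simply laced}
The next statement shows that Theorem \ref{t.ADE} characterizes the simply laced groups.

\begin{prop}\label{p.sharp}
Suppose that $G$ is not simply laced. Let $Q$ be any convex body with an affine map $p$, and $v$ a regular vertex of $Q$. Then $\G(v,B)$ is not admissible for some $B$.
\end{prop}

\begin{proof}
Composing $p$ with an element of $W$ and changing coordinates, we may assume that $v=0$, that the edge vectors at $v$ are the $e_\gamma$, and that $p(x)=\l-\wt(x)$. Take adjacent simple roots $\a$ (long) and $\delta$ (short), and put $r=-\pr{\a}{\delta}\in\{2,3\}$. Let
$$\gamma=\a+\delta,\qquad\beta=r\gamma-\a,\qquad w_1=s_\delta s_\a,\qquad w_2=s_\a s_\delta s_\a.$$
Then $\Inv(w_1)=\{\a,\gamma\}$ and $\Inv(w_2)=\{\a,\gamma,\beta\}$, with $\gamma\in C(w_1)$ and $\beta\in C(w_2)$. Put $m_\gamma=\pr{\l}{\gamma}$ and $m_\beta=\pr{\l}{\beta}$. Since $\gamma^\vee=r\a^\vee+\delta^\vee$ and $\beta^\vee=(r-1)\a^\vee+\delta^\vee$, we have $m_\gamma>m_\beta$.

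Put $B=B_{w_2}$, and assume that both faces $\G(v,B_{w_1})\subset\G:=\G(v,B)$ are admissible. The smaller face contains a point over $s_\gamma\l$, which must be $m_\gamma e_\gamma$. Let $\Delta$ be a facet of $\G$ representing $\Oc(s_\beta,B)$. Since $\gamma=(\a+\beta)/r$ and all coordinates are nonnegative on $Q$, the vertex of $\Delta$ over $s_\beta\l$ is $m_\beta e_\beta$.

The root $\beta-\gamma=-s_\beta\gamma$ is positive and is not in $\Inv(w_2)$, so it belongs to $R(s_\beta,B)$. Hence $\Delta$ has an edge vector $y$ at $m_\beta e_\beta$ with $\wt(y)=\gamma-\beta$. Its coordinates $y_\a$ and $y_\gamma$ are nonnegative integers. Expanding in the basis $\a,\beta$ gives $ry_\a+y_\gamma=1$. So $y=e_\gamma-e_\beta$.

Let $\xi$ be an affine function that is nonnegative on $\G$ and vanishes exactly on $\Delta$. We have $v\notin\Delta$, because $p(\Delta)-s_\beta\l$ lies in the cone spanned by $\Phi_B$ and $\beta$ does not. So $\xi(0)>0$. As $\xi$ is constant in the direction $y$, we get
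$$\xi(m_\gamma e_\gamma)=\xi(m_\gamma e_\beta)=\xi(0)(1-m_\gamma/m_\beta)<0.$$
This contradicts $m_\gamma e_\gamma\in\G$.
\end{proof}

\subsection{Faces of string polytopes}
Now let $G$ be arbitrary. Fix a reduced word $(i_1,\ldots,i_d)$ for the longest element $w_0$. Let $\Bc(\l)$ be the crystal of $V_\l$, with operators $\tilde e_i$ and $\tilde f_i$. The {\em string} $(a_1,\ldots,a_d)$ of $b\in\Bc(\l)$ is obtained by applying $\tilde e_{i_1}$ to $b$ the maximal possible number $a_1$ of times, then $\tilde e_{i_2}$ the maximal number $a_2$ of times, and so on. The weight of $b$ is $p(a)=\l-\sum a_k\a_{i_k}$.

By \cite[Section 1]{Li} (see also \cite{BZ}), taking strings identifies $\Bc(\l)$ with the set of integral points of a rational polytope $S_\l\subset\R^d_{\ge0}$. Moreover, $S_{k\l}=kS_\l$, and the functions
$$c_k(a)=\Big\langle\l-\sum_{j>k}a_j\a_{i_j},\ \a_{i_k}^\vee\Big\rangle-a_k$$
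are nonnegative on $S_\l$.

For $w\in W$ put $w^{(0)}=w$, and let $w^{(k)}$ be the shorter of $w^{(k-1)}$ and $s_{i_k}w^{(k-1)}$. Let $J(w)=\{k:w^{(k)}\ne w^{(k-1)}\}$. By the lifting property of the Bruhat order,
\begin{equation}\label{e.lifting}
u\le w\quad\text{implies}\quad u^{(k)}\le w^{(k)}.
\end{equation}
Since $w_0^{(d)}=1$, we get $w^{(d)}=1$ for every $w$. So the letters $i_k$ with $k\in J(w)$ form a reduced word for $w$. Define the face
$$\Sigma_w=S_\l\cap\{a_k=0\text{ for all }k\notin J(w)\}.$$

\begin{prop}\label{p.string}
The face $\Sigma_w$ represents $\Oc(w,B^+)$. Its vertex $v_w$ over $w\l$ has coordinates $a_k=\pr{w^{(k)}\l}{\a_{i_k}}$ for $k\in J(w)$.
\end{prop}

This is also proved in Section \ref{s.proof}.

\begin{proof}[Proof of Theorem \ref{t.string}]
The first assertion is Proposition \ref{p.string}. Suppose that the word begins with a reduced word for $w$, so that $J(w)=\{1,\ldots,l(w)\}$. Let $u=ws_\beta$ with $\beta\in C(w)$. By (\ref{e.lifting}) we have $u^{(l(w))}=1$, so $J(u)=J(w)\setminus\{k\}$ for some $k$. Thus $u$ is obtained from $w$ by deleting the $k$-th letter, which means that $\beta=(w^{(k)})^{-1}\a_{i_k}$. The face $\Sigma_u=\Sigma_w\cap\{a_k=0\}$ has dimension $l(w)-1$. Hence it is a facet of $\Sigma_w$, and
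$$d(v_w,\Sigma_u)=a_k(v_w)=\pr{\l}{\beta}.$$
It remains to apply (\ref{e.Chevalley}).
\end{proof}

\section{Example: flag variety for $SL_4(\C)$}\label{s.example}

Let $\l=a\omega_1+b\omega_2+c\omega_3$, where the $\omega_i$ are the fundamental weights. Write $x_{ij}$ for the coordinate of the root $\a_{ij}=\a_i+\ldots+\a_{j-1}$.

Take $w=2413=s_1s_3s_2$. The variety $X_w$ consists of the flags $L_1\subset L_2\subset L_3$ with $L_1\subset\C^2\subset L_3$. It is a $\P^1$-bundle over $\P^1\times\P^1$, and so it is smooth. The face $\G_w$ of the FFLV polytope has nonnegative coordinates $x_{13}$, $x_{23}$, $x_{24}$ subject to
$$x_{13}+x_{23}\le a+b,\qquad x_{23}\le b,\qquad x_{23}+x_{24}\le b+c,$$
$$x_{13}+x_{23}+x_{24}\le a+b+c.$$
The first three inequalities give the facets $\Delta_\beta$. Their distances from the origin are the coefficients in
$$H_\l Z_{2413}=(a+b)Z_{1423}+bZ_{2143}+(b+c)Z_{2314}.$$

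For the singular variety $X_{3412}$ we add the coordinate $x_{14}$ and the inequality $x_{13}+x_{14}+x_{24}\le a+b+c$. This gives a fourth facet $\Delta_\beta$, and
$$H_\l Z_{3412}=(a+b)Z_{1432}+bZ_{3142}+(b+c)Z_{3214}+(a+b+c)Z_{2413}.$$

Neither formula can be read off the Gelfand-Zetlin polytope. Let its top row be $\l_1<\l_2<\l_3<\l_4$, so that $a+b=\l_3-\l_1$ and $b+c=\l_4-\l_2$. At a vertex over an extremal weight, each row is obtained from the row above it by erasing one entry. The nonzero distances from this vertex to the facets are differences of consecutive entries of a row. For generic $\l$, the distance $\l_3-\l_1$ occurs only if $\l_2$ is erased before $\l_3$. The distance $\l_4-\l_2$ occurs only if $\l_3$ is erased before $\l_2$.

\section{Geometry of the Vinberg body and of string polytopes}\label{s.proof}

Propositions \ref{p.vertices} and \ref{p.string} are proved in the same way. We enclose the body in a unimodular cone, and then count weights to see that it fills the cone near the apex. The count rests on the following standard fact.

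\begin{lemma}\label{l.free}
Suppose that $\pr{\l}{\a_i}\ge6$ for all $i$. Let $\tau\in W$ and $\nu\in\tau\Phi^-\cup\{0\}$. Apply the ordered monomials of weight $\nu$ in the root vectors of $\tau\Phi^-$ to a nonzero vector of weight $\tau\l$ in $V_\l$. The resulting vectors form a basis of the weight space $V_\l(\tau\l+\nu)$.
\end{lemma}

\begin{proof}
We may assume that $\tau=1$. The module $V_\l$ is the quotient of $U(\mathfrak n^-)$ by the left ideal generated by the elements $F_{\a_i}^{\pr{\l}{\a_i}+1}$. The coefficient of a simple root in a positive root is at most $6$. So this ideal has no nonzero elements of weight $\nu$.
\end{proof}

\subsection{Inequalities for essential monomials}
In this subsection and the next, $G$ is simply laced.

\begin{lemma}\label{l.ideal}
If $s$ is not essential, then neither is $s+s'$ for any $s'\in\Z^d_{\ge0}$.
\end{lemma}

\begin{proof}
Consider a product of the vectors $F_\gamma$ in any order, in which $F_\gamma$ occurs $t_\gamma$ times. Transposing two adjacent factors $F_\gamma$, $F_\delta$ changes it by a multiple of the shorter product in which they are replaced by $F_{\gamma+\delta}$. The root $\gamma+\delta$ comes before both $\gamma$ and $\delta$. By induction on the number of factors, the product equals $F^t$ plus a combination of $F^{t'}$ with $t'>t$. Now multiply by $F^{s'}$ a relation that shows that $s$ is not essential.
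\end{proof}

\begin{lemma}\label{l.hook}
For all $s\in\es(\l)$ and $\beta\in\Phi^+$ we have $h_\beta(s)\le\pr{\l}{\beta}$.
\end{lemma}

\begin{proof}
Put $m=\pr{\l}{\beta}$, and write $|t|$ for the sum of the coordinates of $t$. By Lemma \ref{l.ideal}, it suffices to show that $s$ is not essential if it is supported on $H(\beta)\cup\{\beta\}$ and $|s|=m+1$. Such an $s$ vanishes at all roots that come before $\beta$. So $t_\beta>s_\beta$ implies $t>s$ for $t\in\Z^d_{\ge0}$. It is therefore enough to show that $F^sv_\l$ lies in the span $M$ of the vectors $F^tv_\l$ with $t_\beta>s_\beta$.

Let $V'$ be the span of the vectors $F^tv_\l$ with $|t|\le m$. By the Poincar\'e--Birkhoff--Witt theorem, any product of at most $m$ elements of $\g$ sends $v_\l$ into $V'$. Hence the class of $y_1\cdots y_{m+1}v_\l$ modulo $V'$ is symmetric in $y_1,\ldots,y_{m+1}\in\g$. It vanishes if some $y_i$ lies in the Lie algebra of $B^+$.

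Apply the operator $\prod_{\gamma\in H(\beta)}E_{\beta-\gamma}^{s_\gamma}$, with the factors in any fixed order, to the relation $F_\beta^{m+1}v_\l=0$. Each $E_{\beta-\gamma}$ kills $v_\l$. So the result is a sum over all ways to distribute the $m+1-s_\beta$ derivations ${\rm ad}\,E_{\beta-\gamma}$ among the $m+1$ factors $F_\beta$.

Consider first the distributions in which no factor receives two derivations. There is at least one of them. Since $[E_{\beta-\gamma},F_\beta]$ is a nonzero multiple of $F_\gamma$, they all give the same nonzero multiple of $F^sv_\l$ modulo $V'$. In any other distribution, more than $s_\beta$ factors remain equal to $F_\beta$, so the corresponding term lies in $M+V'$. We conclude that $F^sv_\l\in M+V'$.

It remains to show that $F^tv_\l\in M$ whenever $|t|\le m$ and $\wt(t)=\wt(s)$. As $G$ is simply laced, we have $\pr{\gamma}{\beta}\le1$ for all roots $\gamma\ne\beta$, with equality for $\gamma\in H(\beta)$. Therefore
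$$m+1+s_\beta=\pr{\wt(s)}{\beta}=\pr{\wt(t)}{\beta}\le|t|+t_\beta\le m+t_\beta,$$
and so $t_\beta>s_\beta$.
\end{proof}

\subsection{Proof of Proposition \ref{p.vertices}}
Put $m=\pr{\l}{\beta}$. By Lemma \ref{l.hook}, applied to the multiples of $\l$, the body $Q$ lies in the cone
$$K=\{x:\ h_\beta(x)\le m,\ x_\gamma\ge0\text{ for }\gamma\ne\beta\}=u_\beta+\sum_\gamma\R_{\ge0}\eps_\gamma.$$
The vectors (\ref{e.edges}) form a basis of $\Z^d$. We have $\Inv(s_\beta)=H(\beta)\cup\{\beta\}$, and $\gamma\mapsto\beta-\gamma$ is an involution of $H(\beta)$. Hence $\wt$ maps the vectors $\eps_\gamma$ bijectively onto
$$(\Phi^+\setminus\Inv(s_\beta))\cup(-\Inv(s_\beta))=s_\beta\Phi^+.$$
So the linear part of $p$ maps them bijectively onto $s_\beta\Phi^-$. In particular, $u_\beta$ is the only point of $K$ over $s_\beta\l$.

Let $k\ge6$ and $\nu\in s_\beta\Phi^-\cup\{0\}$. Consider the integral points $s\in kK$ with $k\l-\wt(s)=ks_\beta\l+\nu$. They correspond bijectively to the ways of writing $\nu$ as an unordered sum of roots from $s_\beta\Phi^-$. By Lemma \ref{l.free}, their number is $\dim V_{k\l}(ks_\beta\l+\nu)$. This is also the number of points of $\es(k\l)$ of this weight, and $\es(k\l)\subset kK$. So all the points under consideration are essential. In particular, $ku_\beta$ and all the points $ku_\beta+\eps_\gamma$ belong to $\es(k\l)$. Therefore $Q^{(k)}_\l$ and $Q_\l$ coincide with $K$ near $u_\beta$.

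The same count with the cone $\R^d_{\ge0}$ in place of $K$ proves the assertion about the origin.\qed

\begin{remark}\em
Let us check that for $SL_n(\C)$ all $Q_\l^{(k)}$ equal the FFLV polytope. By \cite{FFL}, the latter is a lattice polytope that depends linearly on $\l$. Its set $S(\l)$ of integral points has $\dim V_\l$ elements, and $S(\l+\mu)=S(\l)+S(\mu)$. The set $S(\omega_j)$ consists of the indicator vectors of the nested families $\{\a_{a_1c_1},\ldots,\a_{a_rc_r}\}$, where $a_1<\ldots<a_r\le j<c_r<\ldots<c_1$.

Let $s$ be such a vector. Any $t\in\Z_{\ge0}^d$ with $\wt(t)=\wt(s)$ involves $\a_{a_1c_1}$ at most once, and otherwise only roots of smaller height. By induction on $r$, the vector $s$ is the largest such $t$. Since $F^sv_{\omega_j}\ne0$ in $\Lambda^j\C^n$, we get $S(\omega_j)\subset\es(\omega_j)$.

Next, $\es(\l)$ is the set of leading exponents of the polynomials
$$\varphi(e^{z_1F_{\beta_1}}\cdots e^{z_dF_{\beta_d}}v_\l),\qquad\varphi\in V_\l^*.$$
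Multiplying them gives the well-known inclusion $\es(\l)+\es(\mu)\subset\es(\l+\mu)$. Hence $S(\l)\subset\es(\l)$ for all dominant $\l$, and the two sets have the same size.
\end{remark}

\subsection{Proof of Proposition \ref{p.string}}
Let $V_{\l,w}\subset V_\l$ be the Demazure module, that is, the $B^+$-module generated by a vector of weight $w\l$. We use the following properties of the Demazure crystals $\Bc_w(\l)\subset\Bc(\l)$, all proved in \cite[Section 3]{Ka}.
\begin{enumerate}
\item The set $\Bc_w(\l)$ has the same character as $V_{\l,w}$.
\item The set $\Bc_w(\l)\cup\{0\}$ is stable under all $\tilde e_i$.
\item If $s_iw<w$, then $\Bc_w(\l)=\bigcup_{a\ge0}\tilde f_i^a\Bc_{s_iw}(\l)\setminus\{0\}$.
\item An $i$-string of $\Bc(\l)$ meets $\Bc_w(\l)$ in the empty set, in its top element, or in the whole string.
\end{enumerate}
Define the {\em $w$-depth} of an element $b$ of weight $\mu$ as the height of $\l-w^{-1}\mu$, which is a sum of positive roots. Let $D$ be the largest height of a root. Since $S_{k\l}=kS_\l$, we may assume that all $\pr{\l}{\a_i}$ are as large as we wish.

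\begin{lemma}\label{l.depth}
If $b\in\Bc_w(\l)$ has $w$-depth at most $D$, then its string lies in $\Sigma_w$.
\end{lemma}

\begin{proof}
Let $w'$ be the shorter of $w$ and $s_iw$, and let $b'$ be the top of the $i$-string through $b$. We show that $b'$ lies in $\Bc_{w'}(\l)$, that its $w'$-depth is at most $D$, and that $b'=b$ if $w'=w$. The lemma follows by applying this successively for $i=i_1,\ldots,i_d$. Denote the weights of $b$ and $b'$ by $\mu$ and $\mu'$.

Let $w'=s_iw$. Then $b'\in\Bc_{w'}(\l)$ by (2) and (3). The bottom of the $i$-string has weight $s_i\mu'=\mu-c\a_i$ with $c\ge0$. So $w'^{-1}\mu'=w^{-1}\mu-c\,w^{-1}\a_i$. As $w^{-1}\a_i$ is negative, the depth does not increase.

Let $w'=w$, and suppose that $b'\ne b$. By (4) and (1), $s_i\mu$ is a weight of $V_{\l,w}$. Hence
$$s_i\mu-w\l=s_i(\mu-w\l)-\pr{w\l}{\a_i}\a_i$$
is a sum of positive roots. The first term on the right is bounded in terms of $D$. The number $\pr{w\l}{\a_i}$ is large and positive, because $w^{-1}\a_i\in\Phi^+$. This is a contradiction.
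\end{proof}

We now work in the coordinate subspace $\R^{J(w)}$. The functions $c_k$, $k\in J(w)$, are obtained from the $a_k$ by a triangular integral change of variables with $-1$ on the diagonal. So the inequalities $c_k\ge0$, $k\in J(w)$, define a unimodular cone $K\supset\Sigma_w$. Let $v_w$ be its apex.

Put $\mu_k=\l-\sum_{j\ge k}a_j\a_{i_j}$. Then $\mu_k=s_{i_k}\mu_{k+1}+c_k\a_{i_k}$ for $k\in J(w)$, and $\mu_k=\mu_{k+1}$ otherwise. At $v_w$ this gives $\mu_{k+1}=w^{(k)}\l$, and hence the stated coordinates. In general it gives
$$p(a)=w\l+\sum_{k\in J(w)}c_k(a)\gamma_k,\qquad\gamma_k=\Big(\prod_{j\in J(w),\,j<k}s_{i_j}\Big)\a_{i_k},$$
where the product is taken in increasing order of $j$. The roots $\gamma_k$ run exactly once through $\Phi^+\cap w\Phi^-=R(w,B^+)$.

Let $\nu\in R(w,B^+)\cup\{0\}$. The integral points of $K$ over $w\l+\nu$ correspond to the ways of writing $\nu$ as an unordered sum of roots from $R(w,B^+)$. The module $V_{\l,w}$ is spanned by the ordered monomials in the root vectors of $R(w,B^+)$ applied to its generator. So by Lemma \ref{l.free} and (1), the number of these points equals the number of elements of $\Bc_w(\l)$ of weight $w\l+\nu$. By Lemma \ref{l.depth}, the strings of these elements lie in $\Sigma_w$. Hence $\Sigma_w$ contains all integral points of $K$ over $w\l+\nu$. In particular, it contains $v_w$ and the next integral point on every edge of $K$. Thus $\Sigma_w$ coincides with $K$ near $v_w$.\qed

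\section{Combinatorics of the Gelfand-Zetlin polytope}\label{s.GZ}

Let $G=SL_n(\C)$. We first decide which faces $\G(v,B)$ of the Gelfand-Zetlin polytope are admissible, and then which cycles they represent.

An {\em inversion} of $w\in S_n$ is a pair $i<j$ with $w(i)>w(j)$. It is a {\em cover} if there is no $c$ with $i<c<j$ and $w(j)<w(c)<w(i)$. The covers $(i,j)$ correspond to the roots $\a_{ij}\in C(w)$. The ends of any inversion are joined by a chain of covers $(i,c_1),(c_1,c_2),\ldots,(c_r,j)$.

\subsection{Admissible faces}
Fix integers $\l_1<\ldots<\l_n$. A point of the Gelfand-Zetlin polytope is a triangular array in which row $k$ has $k$ entries, the top row $n$ is $(\l_1,\ldots,\l_n)$, and every other entry lies weakly between its two upper neighbors. The $k$-th coordinate of the map $p$ is the sum of row $k-1$ minus the sum of row $k$. The highest weight is $\l=(-\l_1,\ldots,-\l_n)$, so $\pr{\l}{\a_{ij}}=\l_j-\l_i$. This is the map of \cite{K} up to renumbering the coordinates, which only permutes the Borel subgroups.

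We recall the structure of the vertices from \cite{Ko} and \cite[Sections 5.1, 5.2]{K}. For $\tau\in S_n$ put $I_k=\{a:\tau(a)\le k\}$. Row $k$ of the vertex $v_\tau$ over $\tau\l$ consists of the $\l_a$ with $a\in I_k$. Let $x_k[a]$ be the entry of row $k$, regarded as a function on the polytope, that equals $\l_a$ at $v_\tau$. The facets through $v_\tau$ are indexed by unordered pairs:
$$F_\tau\{a,b\}:\quad x_{k-1}[a]=x_k[a],\qquad\text{where }\tau(a)<\tau(b)=k.$$
We call $k$ the {\em level} of this facet. The edge vector that leaves $F_\tau\{a,b\}$ moves the entries $x_l[a]$ with $\tau(a)\le l<\tau(b)$ by one towards $\l_b$. It is mapped to the root $-\tau\a_{ij}$, where $\{i<j\}=\{a,b\}$.

Let $B=\pi B^+\pi^{-1}$ and $w=\pi^{-1}\tau$. The root $-\tau\a_{ij}$ lies in $\Phi_B$ exactly when $(i,j)$ is an inversion of $w$. So the faces that represent $Z_w$ are
$$\G(\tau,w)=\bigcap_{\{a,b\}\text{ not an inversion of }w}F_\tau\{a,b\},\qquad\tau\in S_n.$$
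The preceding cells are represented by the faces $\G(\tau t,wt)$, where $t=(i~j)$ and $(i,j)$ is a cover of $w$.

\begin{prop}\label{p.criterion}
The face $\G(\tau,w)$ is admissible if and only if the following two conditions hold for every cover $(i,j)$ of $w$, with $m=\max(\tau(i),\tau(j))$:
\begin{itemize}
\item[(A)] $\tau(c)>m$ whenever $i<c<j$;
\item[(B)] $\tau(c)<m$ whenever $w(j)<w(c)<w(i)$.
\end{itemize}
\end{prop}

\begin{proof}
Fix a cover $(i,j)$. Put $t=(i~j)$, $\tau'=\tau t$, $w'=wt$ and $u=v_{\tau'}$. We show that $\G(\tau',w')\subset\G(\tau,w)$ if and only if (A) and (B) hold. Reflecting the arrays from left to right and changing the signs of the entries replaces $(\tau,w)$ by $(\tau w_0,w_0ww_0)$ and preserves both conditions. So we may assume that $\tau(j)=m$.

For $\tau(i)\le k<m$, row $k$ of $u$ is obtained from row $k$ of $v_\tau$ by replacing $\l_i$ with $\l_j$ and sorting. Thus, if $a\in I_k$ and $i\le a<j$, the value of $x_k[a]$ at $u$ is $\l_{a^+}$, where $a^+$ is the successor of $a$ in $I_k\cup\{j\}$. The other rows of $u$ and $v_\tau$ agree.

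Suppose that (A) fails, and let $c$ be the smallest element of $I_m$ with $i<c<j$. At $u$ we have $x_m[c]=\l_c<x_{m-1}[c]$, so $u\notin F_\tau\{c,j\}$. Put $k=\max(\tau(i),\tau(c))$. If $k=\tau(i)$, then $x_{k-1}[c]=\l_c<x_k[c]$ at $u$. If $k=\tau(c)$, then $x_k[i]=\l_c<x_{k-1}[i]$ at $u$. In both cases $u\notin F_\tau\{i,c\}$. Since $(i,j)$ is a cover, one of the pairs $(i,c)$ and $(c,j)$ is not an inversion. Hence $u\notin\G(\tau,w)$.

Now suppose that (A) holds, so that no sorting is needed. We compare the equations of the two faces level by level.

{\em Levels below $m$.} For $a,b\in I_{m-1}$ we have $F_{\tau'}\{ta,tb\}=F_\tau\{a,b\}$. The map $t$ is increasing on $I_{m-1}$, and $w'(ta)=w(a)$. So the two faces have the same equations at these levels.

{\em Level $m$.} For $a\in I_m\setminus\{i,j\}$ we have $F_{\tau'}\{a,i\}=F_\tau\{a,j\}$. Since $a$ is not between $i$ and $j$, the pair $\{a,i\}$ is an inversion of $w'$ if and only if $\{a,j\}$ is an inversion of $w$. The remaining pair $\{i,j\}$ gives an equation of $\G(\tau',w')$ and no equation of $\G(\tau,w)$.

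{\em Levels above $m$.} Let $\tau(c)>m$ and $\tau(a)<\tau(c)$. Then $F_{\tau'}\{a,c\}=F_\tau\{a,c\}$. Unless $w(j)<w(c)<w(i)$, the pair $\{a,c\}$ is an inversion of both $w$ and $w'$ or of neither.

So if (B) holds, every equation of $\G(\tau,w)$ is an equation of $\G(\tau',w')$. If (B) fails for some $c$, then $c<i$ or $c>j$. Accordingly, $(c,i)$ or $(j,c)$ is an inversion of $w'$ but not of $w$. The corresponding facet contains $\G(\tau,w)$. It does not contain $\G(\tau',w')$, because $u$ is a simple vertex.
\end{proof}

\subsection{Permutations without crossings}
Two covers $(i,k)$ and $(j,l)$ {\em cross} if $i<j<k<l$. We say that $w$ avoids $45\bar312$ if for every occurrence $i<j<k<l$ of the pattern $3412$ there is a {\em middle point}, that is, an index $c$ with $j<c<k$ and $w(l)<w(c)<w(i)$. Arguments similar to the next one appear in \cite[Section 2.1]{BB}.

\begin{lemma}\label{l.patterns}
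A permutation has no crossing covers if and only if it avoids $2413$, $4231$ and $45\bar312$.
\end{lemma}

\begin{proof}
Let the covers $(i,k)$ and $(j,l)$ cross. Then $w(j)<w(k)$ or $w(j)>w(i)$. In the first case $i,j,k,l$ is an occurrence of $4231$. In the second case $w(k)<w(j)$, so $w(k)<w(l)$ because $(j,l)$ is a cover. We get an occurrence of $2413$ or $3412$. The latter has no middle point, because $(i,k)$ is a cover.

Conversely, let $i<j<k<l$ be an occurrence of $2413$, of $4231$, or of $3412$ without a middle point. Join $i$ to $k$ and $j$ to $l$ by chains of covers. A common point $c$ of the two chains would satisfy $j\le c\le k$ and
$$w(c)\in[w(k),w(i)]\cap[w(l),w(j)].$$
For the first two patterns this intersection is empty, and for the third $c$ would be a middle point. So the chains are disjoint. The point $j$ lies strictly inside some cover of the first chain, and $l$ lies to the right of that cover. Hence some cover of the second chain crosses it.
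\end{proof}

Call a cover $(i,j)$ {\em long} if $j>i+1$. A point $c$ with $i<c<j$ is then either {\em high}, meaning $w(c)>w(i)$, or {\em low}, meaning $w(c)<w(j)$. A point $q$ is {\em trapped} by a cover $(a,b)$ if $w(b)<w(q)<w(a)$. A point is {\em removable} if it is not trapped by any cover and is not an end of a long cover.

\begin{lemma}\label{l.removable}
Let $w\in S_n$ have no crossing covers. If $n\le2$, every point is removable. If $n\ge3$, there is a removable point $q$ with $1<q<n$.
\end{lemma}

\begin{proof}
We start with an observation.

\smallskip
$(*)$ {\em If $q$ is trapped by $(a,b)$ and $q<a$, then $a$ is a high point of a long cover $(c,b)$.}
\smallskip

Indeed, let $(c,b)$ be the last cover in a chain from $q$ to $b$. Then $w(b)<w(c)<w(a)$, which forces $c<a$. The symmetry $w\mapsto w_0ww_0$ exchanges high and low points and gives a similar statement for $q>b$. So if $w$ has no long covers, all points are removable. This includes the case $n\le2$.

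Otherwise we may assume, by the same symmetry, that some long cover $(i,j)$ has a high point. Choose such a cover with $j$ maximal, and let $K$ be the set of its high points. If a high point $h$ were to the left of a low point $l$, then $i,h,l,j$ would be an occurrence of $3412$ without a middle point, contrary to Lemma \ref{l.patterns}. So $K$ is an interval ending at $j-1$.

A cover with one end in $K$ has its other end in $[i,j]$, since there are no crossings. The points of $[i,j]$ to the left of $K$ have smaller values than the points of $K$. So every such cover lies in the interval $K\cup\{j\}$.

The covers of the restriction of $w$ to $K\cup\{j\}$ are the covers of $w$ that lie in this interval. By induction on $n$, the restriction has a removable point $q\in K$. By the previous paragraph, $q$ is not an end of a long cover of $w$.

Suppose that $q$ is trapped by a cover $(a,b)$ of $w$. If $q>b$, follow a chain of covers from $a$ to $q$ backwards. It stays in $K$, so $a,b\in K$. If $q<a$ and $b\le j$, then $a,b\in K\cup\{j\}$. Both cases contradict the choice of $q$. If $q<a$ and $b>j$, then $(*)$ contradicts the maximality of $j$. Thus $q$ is removable for $w$, and $i<q<j$.
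\end{proof}

\subsection{Proof of Theorem \ref{t.GZ}}
Bousquet-M\'elou and Butler \cite[Theorem 1]{BB}, using a criterion of Woo and Yong \cite{WY}, proved that $X_w$ is locally factorial if and only if $w$ avoids $4231$ and $45\bar312$. (Their indexing of Schubert varieties differs from ours by $w\mapsto w_0w$.) So Theorem \ref{t.GZ} follows from Lemma \ref{l.patterns} and the next theorem. Admissibility does not depend on $\l$ by Proposition \ref{p.criterion}, so we may take $\l$ generic.

\begin{thm}\label{t.GZfull}
Suppose that the differences $\l_j-\l_i$, $i<j$, are pairwise distinct. For $w\in S_n$ the following are equivalent.
\begin{itemize}
\item[(a)] The cycle $Z_w$ is represented by an admissible face of the Gelfand-Zetlin polytope.
\item[(b)] The Gelfand-Zetlin polytope has a face $\G$ with a vertex $v$, not necessarily simple, such that every coefficient in (\ref{e.Chevalley}) equals $d(v,\Delta)$ for some facet $\Delta$ of $\G$.
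\item[(c)] The permutation $w$ has no crossing covers.
\end{itemize}
\end{thm}

\begin{proof}
The implication (a)$\Rightarrow$(b) is Kiritchenko's formula (\ref{e.main}), see \cite[Proposition 3.3]{K}.

Assume (b). The face $\G$ is defined by equalities between entries, and a facet $\Delta$ is cut out by one more equality between neighboring entries of two consecutive rows. So $d(v,\Delta)$ is the absolute difference of these two entries at $v$.

Every entry of $v$ below the top row equals one of its upper neighbors. Otherwise we could move it slightly in both directions, together with all equal entries in the lower rows, and $v$ would not be a vertex. Hence all entries of $v$ are among the $\l_a$, and each $\l_a$ occurs exactly in the rows $\rho(a),\ldots,n$ for some $\rho(a)$.

Let $(i,k)$ be a cover. By (b), $\l_i$ and $\l_k$ are neighboring entries of $v$ in some rows $r$ and $r+1$. These two rows interlace into one weakly increasing sequence, so neither contains $\l_j$ with $i<j<k$. Thus $\rho(j)>r+1\ge\max(\rho(i),\rho(k))$. Crossing covers $(i,k)$ and $(j,l)$ would give $\rho(j)>\rho(k)>\rho(j)$. This proves (c).

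Assume (c). We construct $\tau$ satisfying (A) and (B) for all covers by induction on $n$, the case $n=1$ being trivial. Take a removable point $q$, and let $\bar w$ be the restriction of $w$ to the other points. Suppose that $(i,j)$ is a cover of $\bar w$ but not of $w$. Then $(i,q)$ and $(q,j)$ are covers of $w$, so $i=q-1$ and $j=q+1$. These points are adjacent in $\bar w$, so this cover crosses nothing. Hence $\bar w$ has no crossing covers.

Choose $\tau$ for $\bar w$ by induction, and extend it by $\tau(q)=n$. A cover of $w$ that does not involve $q$ is a cover of $\bar w$. It still satisfies (A) because $\tau(q)=n$, and (B) because $q$ is not trapped. A cover that involves $q$ satisfies (A) because it is not long, and (B) because $m=n$. By Proposition \ref{p.criterion}, the face $\G(\tau,w)$ is admissible.
\end{proof}

\begin{remark}\label{r.almost}\em
Among the smooth Schubert varieties for $SL_n(\C)$, the proportion of those with an admissible face of the Gelfand-Zetlin polytope tends to zero exponentially.

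Indeed, the smooth varieties correspond to the permutations avoiding $3412$ and $4231$. Their generating function (Haiman, see \cite{BB}) is
$$S(x)=x\,\frac{1-5x+4x^2+x\sqrt{1-4x}}{1-6x+8x^2-4x^3}.$$
It has a pole at its radius of convergence $r=1/4.38\ldots<1/4$. A direct sum of permutations avoids these patterns if and only if the summands do. So $1+S=1/(1-I)$, where $I$ counts the indecomposable permutations in this class. The function $I=S/(1+S)$ is holomorphic at $r$, and $I(r)=1$. By Pringsheim's theorem its series converges beyond $r$. The permutations in the class that have no summand $2413$ are counted by $1/(1-I+x^4)$. This series converges beyond $r$ because $I(r)-r^4<1$.
\end{remark}

\end{document}
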